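\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{On Minimal Rational Curves in Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

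\begin{abstract}
Let $X$ be a smooth projective spherical variety. We extend Batyrev's primitive collections from toric varieties to $X$, and show that the numerical classes of minimal rational curves on $X$ are exactly the resulting \emph{primitive vectors} of weight zero. The proof is uniform and uses no classification of spherical subgroups. We also compute the dimension of each minimal family, and show that it is determined by its class unless its total degree on the colors of type $2a$ is at least two. For wonderful varieties, the minimal classes are the minimal solutions of an explicit system of linear inequalities.
\end{abstract}
\maketitle

\section{Introduction}
A covering family of rational curves on a smooth complex projective variety is \emph{minimal} if its members through a general point form a complete family. Such families, and the varieties of minimal rational tangents attached to them, are a basic tool in the study of uniruled manifolds \cite{Hwang}. They have been determined for several kinds of spherical varieties: flag varieties (see e.g.~\cite{LM}), toric varieties \cite{CFH}, wonderful group compactifications \cite{BF}, and complete symmetric varieties \cite{BKP}. The last two works rest on the isotropy representation of a symmetric space. To our knowledge, the problem has remained open for arbitrary spherical varieties, and even for arbitrary wonderful varieties.

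Here we determine the classes of minimal rational curves on every smooth projective spherical variety $X$. Let $\D$ be the finite set of prime divisors of $X$ stable under a Borel subgroup. Each $D\in\D$ has a weight $\rho(D)$ in a lattice $N$, and $N_\QQ$ contains the valuation cone $\V$, see \S\ref{sec:spherical}. Call $u\in\NN^\D$ \emph{unstable} if $\rho(u)=\sum u_D\rho(D)$ lies in $\V$ and no orbit is contained in all the divisors of the support of $u$. Call $u$ \emph{primitive} if it is minimal among unstable vectors.

\begin{mainthm}[Theorem \ref{thm:main}]
The map $C\mapsto (D\cdot C)_{D\in\D}$ is a bijection between the numerical classes of minimal rational curves on $X$ and the primitive vectors $d$ with $\rho(d)=0$. Every covering family of rational curves in such a class is minimal.
\end{mainthm}

For a toric variety, primitive vectors are the primitive collections of Batyrev \cite{Bat}, and we recover the description of Chen, Fu and Hwang \cite{CFH}. In general they may have entries greater than one. For a wonderful variety, the theorem reduces to a system of linear inequalities indexed by the spherical roots (Corollary \ref{cor:wonderful}). For instance, the wonderful compactification of $\SL_5/(\Sp_4\times\CC^*)$ has exactly three minimal families (Example \ref{ex:model}).

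The vector $d$ determines the dimension of the variety of minimal rational tangents (Proposition \ref{prop:dim}). It determines the family itself as soon as its entries at the colors of type $2a$ sum to at most one (Theorem \ref{thm:unique}). In particular, if no spherical root is twice a simple root, then the minimal \emph{families} are in bijection with the primitive vectors of weight zero. We do not know whether this restriction can be removed, and we do not describe the projective geometry of the varieties of minimal rational tangents.

The starting point of the proof is to factor the restrictions of the Borel eigenfunctions to a curve into linear forms. On a toric variety these factors determine the curve up to the torus action; see \cite{IZ} for the analogous treatment of linear subspaces. On a spherical variety one must also prescribe principal parts with values in a unipotent group. This way of describing rational curves is due to Boyer, Hurtubise and Milgram \cite{BHM} when a solvable group has a dense free orbit, and it also underlies the Zastava spaces of \cite{GN,SW}. The main step is to show that any set of boundary points of a curve whose total weight lies in $\V$ can be made to collide, inside any given family, so that their principal parts disappear. Related closure relations were proved by Sakellaridis and Wang \cite{SW} for a class of affine spherical varieties.

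\section{Background and Notation}
\subsection{Spherical Varieties}\label{sec:spherical}
We work over $\CC$, and $\NN$ contains $0$. A general reference is \cite{Tim}. Let $G$ be a connected reductive group with Borel subgroup $B$ and maximal torus $T\subset B$. Passing to a finite cover, we assume that $G$ is the product of a torus and a simply connected group. Throughout, $X$ is a smooth projective $G$-variety with a dense $B$-orbit $X_B$. We write $X^\circ$ for the dense $G$-orbit.

The orbit $X_B$ is affine, and its complement is the union of the $B$-stable prime divisors. These form a finite set $\D$ which generates the Picard group. The members of $\D$ which are not $G$-stable are the \emph{colors}. Let $M$ be the lattice of weights of $B$-eigenfunctions in $\CC(X)$, let $\chi^m$ be an eigenfunction of weight $m$, and set $N=\Hom(M,\ZZ)$. Define $\rho(D)\in N$ by
\[
\langle\rho(D),m\rangle=\ord_D(\chi^m).
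\]
We extend $\rho$ linearly to $\ZZ^\D$, whose standard basis we denote by $e_D$. In the same way, the $G$-invariant valuations of $\CC(X)$ give a cone $\V\subset N_\QQ$. It is cut out by the inequalities $\langle v,\sigma\rangle\leq0$, where $\sigma\in M$ ranges over the \emph{spherical roots}.

For a $G$-orbit $Y$, let $\D_Y$ be the set of $D\in\D$ containing $Y$. A \emph{face} is a subset of some $\D_Y$. We need two standard facts, see \cite{Knop91,Brion89}:
\begin{enumerate}
\item[(F1)] The complement in $X$ of the divisors $D\notin\D_Y$ is affine.
\item[(F2)] Since $X$ is smooth, the family $(\rho(D))_{D\in\D_Y}$ is linearly independent.
\end{enumerate}

Let $s_D$ be the canonical section of $\mathcal{O}(D)$, and $\omega_D$ its $B$-weight for some linearization. A simple root $\alpha$ \emph{moves} $D$ if $D$ is not stable under the minimal parabolic subgroup of $\alpha$. By \cite{Luna97}, see also \cite[\S30.10]{Tim}, every color $D$ has one of three types, with the following properties.
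\begin{enumerate}
\item[($a$)] Every simple root which moves $D$ also moves a second color.
\item[($2a$)] Exactly one simple root $\alpha$ moves $D$. It moves no other color, and $2\alpha$ is a spherical root.
\item[($b$)] Some simple root $\alpha$ moves $D$ and no other color, and $\langle\alpha^\vee,\omega_D\rangle=1$.
\end{enumerate}

\begin{ex}\label{ex:plane1}
Let $\SL_2$ act on $\PP(\CC^2\oplus\CC)$. Then $\D$ consists of the invariant line $L$ and a line $D$ through the fixed point. We have $N=\ZZ$, $\V=\QQ$, $\rho(D)=1$ and $\rho(L)=-1$. The maximal faces are $\{D\}$ and $\{L\}$. Blowing up the fixed point adds a divisor $E$ with $\rho(E)=1$, and the maximal faces become $\{E\}$ and $\{L\}$.
\end{ex}

\begin{ex}\label{ex:conic1}
Let $\SL_2$ act on $\PP(S^2\CC^2)$. Then $\D$ consists of the invariant conic $E$ and a tangent line $D$, which has type $2a$. We have $\rho(D)=2$, $\rho(E)=-1$ and $\V=\QQ_{\leq0}$. The only non-empty face is $\{E\}$.
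\end{ex}

\subsection{Local Structure}\label{sec:local}
We use the local structure theorem in the following form \cite{BLV,Knop94}. Let $\delta$ be an effective $B$-stable divisor on a smooth $G$-variety, let $Q$ be its stabilizer, and let $L$ be the Levi subgroup of $Q$ containing $T$. Then the action identifies the complement of $\delta$ with $R_u(Q)\times Z_\delta$ for some $L$-stable closed subvariety $Z_\delta$ of this complement.

Fix an equivariant birational morphism $X'\to X$ with $X'$ smooth, complete and toroidal, meaning that no color of $X'$ contains a $G$-orbit. It is an isomorphism over $X^\circ$ and over the dense $B$-orbit of each $D\in\D$. We identify $D$ with its strict transform. Let $X'_0\subset X'$ be the complement of the colors, $P$ its stabilizer, and $U=R_u(P)$. By \cite[\S29]{Tim},
\[
X'_0=U\times Z,\qquad X_B=U\times A,
\]
where $Z$ is a toric variety with torus $A=\Hom(M,\CC^*)$ whose fan has support $\V$. Moreover, every $G$-orbit of $X'$ meets $X'_0$ in its dense $B$-orbit, and $X'\setminus X^\circ$ is a divisor.

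Let $\pi:X'_0\to Z$ be the projection. The $\chi^m$, suitably scaled, are the pullbacks of the characters of $A$. We write $t\mapsto t^v$ for the cocharacter of $A$ given by $v\in N$; it has a limit in $Z$ at $t=0$ exactly when $v\in\V$. The torus $T$ acts on $Z$ through the surjection $\phi:T\to A$ with $\chi^m(\phi(\tau))=m(\tau)^{-1}$. Set $T_0=\ker\phi$. Some subtorus of $T$ is a finite cover of $A$, so maps from simply connected manifolds to $A$ lift to $T$.

An \emph{arc} is a holomorphic germ $\gamma:(\CC,0)\to X$ with $\gamma(z)\in X_B$ for $z\neq0$. Its \emph{order} $\ord\gamma\in\NN^\D$ records the vanishing orders of the $\gamma^*s_D$. The order does not change if we multiply $\gamma$ by a holomorphic germ with values in $B$. By the definition of $\rho$,
\begin{equation}\label{eqn:order}
\pi(\gamma(z))=z^{\rho(\ord\gamma)}\,b(z)\qquad\text{with $b:(\CC,0)\to A$ holomorphic.}
\end{equation}

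\begin{lemma}\label{lemma:general}
Suppose that the lift of an arc $\gamma$ to $X'$ sends $0$ into $X'_0$. Then $\rho(\ord\gamma)\in\V$, and the support of $\ord\gamma$ is a face. The hypothesis holds for a general $G$-translate of any germ meeting $X^\circ$.
\end{lemma}
\begin{proof}
The germ $\pi\circ\gamma$ has a limit in $Z$, so $\rho(\ord\gamma)\in\V$ by \eqref{eqn:order}. The point $\gamma(0)$ lies in the dense $B$-orbit of its $G$-orbit in $X'$, hence also in $X$. Thus any $D\in\D$ containing $\gamma(0)$ contains its $G$-orbit. The last claim holds since $X'_0$ meets every $G$-orbit of $X'$.
\end{proof}

\subsection{Rational Curves}\label{sec:curves}
We refer to \cite[Chapter II]{Kollar}. A \emph{covering family} $\K$ is an irreducible component of the normalized space of integral rational curves on $X$ whose general member meets $X^\circ$. It is \emph{minimal} if the space $\K_x$ of members through $x\in X^\circ$ is complete. By homogeneity, a limit of members of $\K$ which passes through $x$ is a limit of members of $\K_x$. Hence $\K$ is minimal if and only if every cycle which lies in its closure in the Chow variety and meets $X^\circ$ is integral.

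The \emph{degree} of a curve $C$ is the vector $(D\cdot C)_{D\in\D}$, which determines its numerical class. We call $d\in\NN^\D$ \emph{balanced} if $d\neq0$ and $\rho(d)=0$. A curve meeting $X^\circ$ has a translate meeting $X_B$, so its degree is balanced.

Let $\Mor_d$ be the space of morphisms $f:\PP^1\to X$ of degree $d$ whose image meets $X^\circ$. The Lie algebra of $G$ generically generates $f^*T_X$, so every such $f$ is free. Thus $\Mor_d$ is smooth, and its irreducible components are its connected components. Covering families of degree $d$ correspond to the components whose general member is birational onto its image. The evaluation map $\PP^1\times\Mor_d\to X$ is also smooth. It follows that the general member of each component meets $\bigcup_{D\in\D}D$ only at smooth points, and transversally.

\section{Primitive Vectors and Main Result}
We order $\NN^\D$ componentwise.

\begin{defn}
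A vector $u\in\NN^\D$ is \emph{unstable} if $\rho(u)\in\V$ and the support of $u$ is not a face. It is \emph{primitive} if it is a minimal unstable vector.
\end{defn}

There are finitely many primitive vectors by Dickson's lemma. Every balanced vector is unstable by (F2).

\begin{thm}\label{thm:main}
A covering family of rational curves on $X$ is minimal if and only if its degree is primitive. Every balanced primitive vector is the degree of such a family.
\end{thm}
\noindent The proof is in \S\ref{sec:proof}. The next two sections construct the curves and degenerations which it requires.

\begin{ex}
For the plane of Example \ref{ex:plane1}, the only primitive vector is $e_D+e_L$, the degree of a line. On the blowup, the primitive vectors are $e_D$ and $e_E+e_L$. Only the second is balanced, and it is the degree of a fiber of the ruling.
\end{ex}

\begin{ex}
In Example \ref{ex:conic1}, a vector $u$ is unstable if and only if $u_D\geq1$ and $u_E\geq 2u_D$. The only primitive vector is $e_D+2e_E$, which is again the degree of a line.
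\end{ex}

\section{Curves from Arcs}\label{sec:glue}
We begin with a Cousin problem for the unipotent group $U$. Continuity of a family of germs always refers to representatives on a fixed small disc, or punctured disc, and to locally uniform convergence.

\begin{lemma}\label{lemma:cousin}
Let $p_1,\ldots,p_s\in\CC$ be distinct, and let $w_j$ be a holomorphic map from a punctured neighborhood of $p_j$ to $U$. There is a unique holomorphic map $h:\PP^1\setminus\{p_1,\ldots,p_s\}\to U$ such that $h(\infty)=1$ and each $hw_j^{-1}$ extends holomorphically over $p_j$. It depends continuously on the $p_j$ and $w_j$.
\end{lemma}
\begin{proof}
If $h_1,h_2$ are solutions, then $h_1h_2^{-1}$ is a holomorphic map $\PP^1\to U$, so it equals $1$. If $U=\CC$, the solution is the sum of the principal parts of the $w_j$. These are given by Cauchy integrals and so vary continuously.

In general, choose a central subgroup $U_1\cong\CC$ and an algebraic section of $U\to U/U_1$ preserving the identity. Solve the problem in $U/U_1$ by induction, and use the section to lift the solution to a map $\tilde h$. The section also lets us write $\tilde hw_j^{-1}=g_jc_j$, with $g_j$ holomorphic at $p_j$ and $c_j$ taking values in $U_1$. Now divide $\tilde h$ by the solution in $U_1$ for the data $c_j$.
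\end{proof}

Fix a balanced vector $d=e_{D_1}+\cdots+e_{D_s}$, and set $\rho_j=\rho(D_j)$. For a tuple $p$ of distinct points $p_1,\ldots,p_s\in\CC$, define
\[
\theta_p(t)=\prod_{j=1}^s(t-p_j)^{\rho_j}\in A.
\]
Since $\sum\rho_j=0$, we have $\theta_p(\infty)=1$.

\begin{defn}
A \emph{datum} over $p$ is a tuple of arcs $\gamma=(\gamma_1,\ldots,\gamma_s)$ with $\ord\gamma_j=e_{D_j}$ and $\pi(\gamma_j(z))=\theta_p(p_j+z)$.
\end{defn}

By \eqref{eqn:order}, any arcs of orders $e_{D_j}$ become a datum over $p$ after multiplication by suitable germs with values in $T$. In particular, data exist.

Given a datum, write $\gamma_j(t-p_j)=w_j(t)\cdot\theta_p(t)$ with $w_j(t)\in U$. Let $h$ be as in Lemma \ref{lemma:cousin}, and set
\[
f_\gamma(t)=h(t)\cdot\theta_p(t)\in X_B.
\]
Near $p_j$ we have $f_\gamma(t)=(hw_j^{-1})(t)\cdot\gamma_j(t-p_j)$. Thus $f_\gamma$ extends over $p_j$ with order $e_{D_j}$. If the datum varies continuously, then so does $hw_j^{-1}$ on a whole disc around $p_j$, by the maximum principle. We have shown:

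\begin{prop}\label{prop:exist}
The map $f_\gamma$ lies in $\Mor_d$ and depends continuously on $p$ and $\gamma$. In particular, $\Mor_d$ is non-empty for every balanced $d$.
\end{prop}

Up to the action of $T_0$ on the individual arcs, one datum reaches every component.

\begin{prop}\label{prop:reach}
Let $\gamma$ be a datum over $p$, and let $W$ be a component of $\Mor_d$. There are $\tau_1,\ldots,\tau_s\in T_0$ such that the curve of the datum $(\tau_1\gamma_1,\ldots,\tau_s\gamma_s)$ lies in $W$.
\end{prop}
\begin{proof}
Take a general $f\in W$. Acting by $B$, we may assume that $f(\infty)=1\in A$. The map $f$ leaves $X_B$ at distinct points $p^0_1,\ldots,p^0_s\in\CC$, where its arcs $\gamma^0_j$ have orders $e_{D_j}$. Factoring the rational functions $\chi^m\circ f$ gives $\pi\circ f=\theta_{p^0}$. Hence $\gamma^0$ is a datum, and $f=f_{\gamma^0}$ by the uniqueness in Lemma \ref{lemma:cousin}.

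Choose a path $p^r$, $r\in[0,1]$, of tuples of distinct points from $p^0$ to $p$. Choose also paths $\gamma_j^r$ of arcs of order $e_{D_j}$ from $\gamma_j^0$ to $\gamma_j$. This is possible: the tangent vectors transversal to $D_j$ at smooth points of $\bigcup D$ form a connected manifold, and two arcs with the same tangent vector can be joined linearly in a chart.

By \eqref{eqn:order}, the quotient $\theta_{p^r}(p^r_j+z)/\pi(\gamma^r_j(z))$ is a continuous family of holomorphic germs with values in $A$. It is trivial for $r=0$ and $r=1$. Lift it to a family $\tau_j^r(z)$ with values in $T$ and $\tau_j^0=1$. Then $(\tau_j^r\gamma_j^r)_j$ is a path of data starting at $\gamma^0$, and $\tau_j^1$ takes values in $T_0$. Continue this path with the data $(\tau^1_j(cz)\gamma_j(z))_j$, as $c$ goes from $1$ to $0$. By Proposition \ref{prop:exist} the corresponding curves stay in $W$, so we may take $\tau_j=\tau_j^1(0)$.
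\end{proof}

\section{Model Arcs}\label{sec:model}
The next proposition is where the valuation cone enters. It lets us push an arc to infinity in any direction of $\V$ while its $U$-component stays bounded. We write $\Delta$ for a small disc around $0\in\CC$, and $\Delta^*=\Delta\setminus\{0\}$.

\begin{prop}\label{prop:model}
Let $D\in\D$.
\begin{enumerate}
\item For every $v\in\V\cap N$, there are $k\geq1$ and a holomorphic map $\beta:\Delta^*\times\Delta\to X'_0$ with the following property. For $\eta\neq0$, the maps $\beta(\cdot,\eta)$ form a continuous family of arcs of order $e_D$, and
\[
\pi(\beta(z,\eta))=z^{\rho(D)}\eta^{kv}.
\]
\item Suppose that $D$ is not a color of type $2a$. Then there is a non-empty, path connected, $T_0$-stable set of arcs $\gamma$ of order $e_D$ with $\pi(\gamma(z))=z^{\rho(D)}$.
\end{enumerate}
\end{prop}
\begin{proof}
We construct the arcs in $X'$. Each will be centered in $X^\circ$ or in the dense $B$-orbit of $D$, so its order may be computed in $X'$. By a \emph{slice} we mean a $T$-stable closed subvariety $Z'\subset X'_0$ with $X'_0=U\times Z'$. For any slice, $\pi:Z'\to Z$ is a $T$-equivariant isomorphism.

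\emph{$D$ is $G$-stable.} Here $D\cap Z$ is the toric divisor of $Z$ with primitive ray generator $\rho(D)$. Take $\beta(z,\eta)=z^{\rho(D)}\eta^v\in Z$, which extends to $\eta=0$ because $v\in\V$. The arc $z^{\rho(D)}$ is fixed by $T_0$, which gives (2).

\emph{$D$ has type $a$.} Let $\delta$ be the sum of the other colors. Every simple root which moves a color moves a component of $\delta$, so $\delta$ has stabilizer $P$. Hence $X'\setminus\delta=U\times Z_\delta$, and $Z'=Z_\delta\setminus D$ is a slice. Since $Z'$ is dense in $Z_\delta$, the latter is a smooth toric variety for $A$. Its toric divisor $D\cap Z_\delta$ has primitive ray generator $\rho(D)$. Let $y\in Z'$ be the point with $\pi(y)=1$. We conclude as in the previous case, using $\beta(z,\eta)=z^{\rho(D)}\eta^v\cdot y$ and the $T_0$-fixed arc $z^{\rho(D)}\cdot y$.

\emph{$D$ has type $2a$.} Let $\alpha$ move $D$, and let $\delta$ be as before. Its stabilizer $Q$ is obtained from $P$ by adding the simple root $\alpha$. The weight $2\alpha\in M$ is a character of $P$, so $\alpha$ is orthogonal to the simple roots of the Levi subgroup of $P$. If $L$ is the Levi subgroup of $Q$, it follows that $R_u(P\cap L)$ is the root subgroup $U_\alpha$. We apply the local structure theorem first to $\delta$, and then to the divisor $D\cap Z_\delta$ on the $L$-variety $Z_\delta$. This gives
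\[
X'\setminus\delta=R_u(Q)\times Z_\delta,\qquad Z_\delta\setminus D=U_\alpha\times Z',
\]
where $Z'$ is a slice.

Choose an arc $\gamma$ of order $e_D$ inside $Z_\delta$. Multiplying by a germ with values in $T$, we may assume that $\pi(\gamma(z))=z^{\rho(D)}$. Choose $k\geq1$ and a cocharacter $\lambda$ of $T$ with $\phi\circ\lambda=kv$, and set $\beta(z,\eta)=\lambda(\eta)\gamma(z)$. Since $2\alpha$ is a spherical root,
\[
\langle\lambda,2\alpha\rangle=-k\langle v,2\alpha\rangle\geq0.
\]
Thus conjugation by $\lambda(\eta)$ on $U_\alpha$ extends to $\eta=0$. The $Z'$-component of $\beta$ also extends, because $v\in\V$. This proves (1).

\emph{$D$ has type $b$.} Let $\alpha$ be as in the description of this type, and let $\SL_2$ act through the root $\alpha$. The canonical sections of all other $B$-stable prime divisors of $X'$ are $\SL_2$-invariant, while $s_D$ is a highest weight vector of weight one. Hence there is a regular function $\psi$ on $X'_0$ such that
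\[
s_D(g\cdot y)=(g_{21}\psi(y)+g_{22})\;g\cdot s_D(y)\qquad\text{for } g=(g_{il})\in\SL_2,\ y\in X'_0.
\]
The function $\psi$ is a $T$-eigenfunction, and $U_\alpha\cong\CC$ acts on it by translation. So $E=\{\psi=0\}$ is $T$-stable and $X'_0=U_\alpha\times E$. As a variety over $Z$, we have $E\cong (U_\alpha\backslash U)\times Z$. Set
\[
g(z)=\begin{pmatrix}0&-1\\1&z\end{pmatrix}.
\]
For $y\in E$ and $z\neq 0$, the formula above gives $g(z)y\in X'_0$. If also $y\in X_B$, it shows that $g(z)y$ is an arc of order $e_D$. Each $\chi^m$ is a Laurent monomial in the canonical sections, so
\[
\pi(g(z)y)=z^{\rho(D)}\pi(y).
\]
For (1), let $y_\eta$ be the $E$-component of $\eta^v\in Z$, and take $\beta(z,\eta)=g(z)y_\eta$.

For (2), take the arcs $g(cz)y$ with $c\in\CC^*$, $y\in E$ and $c^{\rho(D)}\pi(y)=1$. They are parametrized by the connected variety $\CC^*\times(U_\alpha\backslash U)$. For $\tau\in T$ we have $\tau g(z)=g(\alpha(\tau')z)\tau'$, where $\tau'=g(0)^{-1}\tau g(0)\in T$. Since $T_0$ preserves $\pi$, this set of arcs is $T_0$-stable.
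\end{proof}

\section{Proof of Main Result}\label{sec:proof}
\subsection{Primitive Degrees Give Minimal Families}
Let $d$ be balanced and primitive. No $f\in\Mor_d$ is a multiple cover of its image, since the degree of the image would be a smaller balanced, hence unstable, vector. By Proposition \ref{prop:exist}, covering families of degree $d$ therefore exist. Let $\K$ be one of them, and suppose that a non-integral cycle $\Gamma$ in its closure meets $X^\circ$.

Choose a one-parameter family of genus zero stable maps whose general member parametrizes a curve of $\K$ and whose special member has cycle $\Gamma$. Some component of the special fiber maps non-constantly to a curve meeting $X^\circ$. Choose three local sections through general points of this component, and contract all other components. We obtain a meromorphic map
\[
F:\PP^1\times\Delta\dashrightarrow X
\]
which is holomorphic away from finitely many points of $\PP^1\times\{0\}$. It has degree $d$ on the fibers over $\Delta^*$. On the central fiber it induces a non-constant morphism $f_0$ whose image meets $X^\circ$. If $F$ were holomorphic everywhere, then $f_0\in\Mor_d$ would have cycle $\Gamma$ and so be a multiple cover. Hence $F$ has a point of indeterminacy $(q,0)$.

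Replace $F$ by a general $G$-translate. Then $f_0$ meets $X_B$, and by Lemma \ref{lemma:general} its order $u'$ at $q$ is supported on a face and has $\rho(u')\in\V$. For $D\in\D$, the divisor $F^*D$ extends to an effective divisor on $\PP^1\times\Delta$ which does not contain the central fiber. It meets this fiber in an effective divisor of degree $d_D$. Let $u_D$ be the multiplicity of $q$ in this intersection, so that $u\leq d$.

We claim that $u$ is unstable. Both $\langle\rho(u),m\rangle$ and $\langle\rho(u'),m\rangle$ equal the order of $\chi^m\circ f_0$ at $q$, so $\rho(u)=\rho(u')\in\V$. If the support of $u$ were contained in some $\D_Y$, then $F$ would map a punctured neighborhood of $(q,0)$ into the affine variety of (F1). It would then extend over $(q,0)$ by Hartogs' theorem. This proves the claim.

As $d$ is primitive, we get $u=d$. Thus $f_0$ meets no $D\in\D$ away from $q$. Moreover $\rho(u')=\rho(d)=0$, so $u'=0$ by (F2). Hence $f_0$ maps all of $\PP^1$ to the affine variety $X_B$, which is a contradiction. We conclude that $\K$ is minimal.

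\subsection{Minimal Families Have Primitive Degree}
Let $\K$ be a covering family whose degree $d$ is not primitive, and let $W$ be the corresponding component of $\Mor_d$. We will construct a non-integral limit cycle meeting $X^\circ$.

Since $d$ is unstable, there is an unstable $u\leq d$ with $u\neq d$. In the notation of \S\ref{sec:glue}, write $u=\sum_{j\in I}e_{D_j}$ for a proper subset $I$ of $\{1,\ldots,s\}$, and set $v=\rho(u)\in\V$. For $j\in I$, let $\beta_j$ be given by Proposition \ref{prop:model}(1) for $D_j$ and $v$. Replacing $\eta$ by powers, we may use the same $k$ for all $j$; we write $\epsilon=\eta^k$. For $j\notin I$, let $\beta_j$ be an arc of order $e_{D_j}$, independent of $\eta$, with $\pi(\beta_j(z))=z^{\rho_j}$.

Fix distinct $p_1,\ldots,p_s\in\CC^*$. We let the points indexed by $I$ collide, by setting
\[
p_j(\eta)=\begin{cases}\epsilon p_j& j\in I\\ p_j& j\notin I.\end{cases}
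\]
Near $p_j(\eta)$ we use the coordinate $z$ given by $t=\epsilon(p_j+z)$ for $j\in I$, and by $t=p_j+z$ for $j\notin I$. In these coordinates,
\[
\theta_{p(\eta)}(t)=\begin{cases}
z^{\rho_j}\,\eta^{kv}\,b_j(z,\eta)& j\in I\\
z^{\rho_j}\,b_j(z,\eta)& j\notin I,
\end{cases}
\]
where $b_j:\Delta\times\Delta\to A$ is holomorphic. Lift $b_j$ to $\tilde b_j:\Delta\times\Delta\to T$. For $\eta\neq0$, the arcs $\tilde b_j\beta_j$, viewed as functions of $t-p_j(\eta)$, form a datum over $p(\eta)$. Let $f_\eta$ be its curve.

We may multiply each $\tilde b_j$ by an element of $T_0$. By Proposition \ref{prop:reach}, we can thus arrange that $f_\eta\in W$ for one $\eta\in\Delta^*$. By continuity, this then holds for all $\eta\in\Delta^*$.

We now compute the limit of $f_\eta$. Let $w_j(z,\eta)$ be the $U$-component of $\tilde b_j\beta_j$. By Proposition \ref{prop:model}(1), it is holomorphic on all of $\Delta^*\times\Delta$. We solve the Cousin problem defining $f_\eta$ in two steps.

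First work in the coordinate $\zeta=t/\epsilon$, and let $h'_\eta(\zeta)$ solve the problem for the data $w_j$ at the points $\zeta=p_j$, $j\in I$. This solution is continuous in $\eta\in\Delta$, including at $\eta=0$, and $h'_\eta(\infty)=1$. Hence $h'_\eta(t/\epsilon)\to1$ locally uniformly on $\PP^1\setminus\{0\}$ as $\eta\to0$.

Next let $h''_\eta(t)$ solve the problem for the data $w_j\cdot h'_\eta(t/\epsilon)^{-1}$ at the points $t=p_j$, $j\notin I$. As $\eta\to 0$, it converges to the solution $h''_0$ for the data $w_j(\cdot,0)$, $j\notin I$. The product $h''_\eta(t)h'_\eta(t/\epsilon)$ solves the full problem. Therefore, away from $0$ and the $p_j$ with $j\notin I$, the maps $f_\eta$ converge to
\[
f_0(t)=h''_0(t)\cdot\Big(t^v\prod_{j\notin I}(t-p_j)^{\rho_j}\Big)\in X_B.
\]
For $j\notin I$, the map $f_0$ extends over $p_j$ with order $e_{D_j}$. In particular it is not constant. Since $h''_0$ is holomorphic at $0$ and $v\in\V$, the map $f_0$ extends over $0$ with value in $X'_0$. By Lemma \ref{lemma:general}, its order $u'$ there is supported on a face. Thus $f_0:\PP^1\to X$ has degree $d-u+u'$.

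The support of $u$ is not a face, so there is a $D\in\D$ with $u_D>0$ and $u'_D=0$. The degree of $f_0$ on $D$ is then smaller than $d_D$. Let $\Gamma$ be a limit of the cycles of $f_\eta$ as $\eta\to0$. Its support contains $f_0(\PP^1)$, so it meets $X^\circ$. If $\Gamma$ were integral, it would equal $f_0(\PP^1)$, and the degree of $f_0$ would be a positive integer multiple of $d$. This is impossible, so $\K$ is not minimal. The proof of Theorem \ref{thm:main} is complete.

\section{Dimension and Uniqueness}
Let $\kappa$ be the sum of the roots of $U$. Set $m_D=\langle\alpha^\vee,\kappa\rangle$ if $D$ is a color of type $b$ moved by $\alpha$, and $m_D=1$ for all other $D\in\D$.

\begin{prop}\label{prop:dim}
Let $\K$ be a minimal family of degree $d$, and let $x\in X^\circ$. Then $\K_x$ and its variety of minimal rational tangents have dimension $\sum_D m_Dd_D-2$.
\end{prop}
\begin{proof}
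The members $C$ of $\K_x$ are free, so $\dim\K_x=-K_X\cdot C-2$. We have $-K_X=\sum m_DD$ by \cite{Brion97,Luna97}. Finally, the tangent map of $\K_x$ is finite by \cite{Keb}.
\end{proof}

\begin{thm}\label{thm:unique}
Let $d$ be a balanced vector whose entries at the colors of type $2a$ sum to at most one. Then $\Mor_d$ is irreducible. If $d$ is primitive, it is thus the degree of exactly one minimal family.
\end{thm}
\begin{proof}
Order the $D_j$ so that none of $D_2,\ldots,D_s$ has type $2a$, and fix $p$. Choose a datum $\gamma$ over $p$ in which each $\gamma_j$ with $j\geq2$ is the product of a germ with values in $T$ and an arc from Proposition \ref{prop:model}(2).

Let $W$ be a component of $\Mor_d$. By Proposition \ref{prop:reach}, it contains the curve of a datum $(\tau_j\gamma_j)_j$ with $\tau_j\in T_0$. Translating this curve by $\tau_1^{-1}$ gives the curve of $(\tau_1^{-1}\tau_j\gamma_j)_j$, which also lies in $W$ because $G$ is connected. By Proposition \ref{prop:model}(2), this last datum is joined to $\gamma$ by a path of data. Hence every component contains $f_\gamma$. Since $\Mor_d$ is smooth, there is only one.
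\end{proof}

\begin{cor}\label{cor:bijection}
If no spherical root of $X$ is twice a simple root, then the minimal families on $X$ are in bijection with the balanced primitive vectors.
\end{cor}
\begin{proof}
There are no colors of type $2a$, so Theorems \ref{thm:main} and \ref{thm:unique} apply.
\end{proof}

\section{Horospherical and Wonderful Varieties}
Recall that $X$ is \emph{horospherical} if $\V=N_\QQ$, that is, if it has no spherical roots. This includes toric varieties and flag varieties.

\begin{cor}
If $X$ is horospherical, its minimal families are in bijection with the minimal non-faces $S\subset\D$ such that $\sum_{D\in S}\rho(D)=0$.
\end{cor}
\begin{proof}
The condition $\rho(u)\in\V$ always holds, so the primitive vectors are the indicator vectors of the minimal non-faces. Now apply Corollary \ref{cor:bijection}.
\end{proof}

At the other extreme, suppose that $X$ is \emph{wonderful}. Then the spherical roots form a basis $\Sigma$ of $M$. The $G$-stable prime divisors $E_\sigma$ are indexed by $\Sigma$, and the $-\rho(E_\sigma)$ form the dual basis of $N$. The faces are the subsets of $\D$ containing no color. We call a vector $c\in\NN^\D$ supported on the colors \emph{dominant} if $\langle\rho(c),\sigma\rangle\geq0$ for all $\sigma\in\Sigma$. The balanced vectors are exactly
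\[
d(c)=c+\sum_{\sigma\in\Sigma}\langle\rho(c),\sigma\rangle\,e_{E_\sigma}
\]
for $c$ non-zero and dominant.

\begin{cor}\label{cor:wonderful}
If $X$ is wonderful, the degrees of its minimal families are the vectors $d(c)$, where $c$ ranges over the minimal non-zero dominant vectors.
\end{cor}
\begin{proof}
Suppose that $c'\leq c$ is dominant and different from $0$ and $c$. Then $u=d(c)-c'$ has a color in its support, and $\rho(u)=-\rho(c')\in\V$. Hence $d(c)$ is not primitive.

Conversely, let $c$ be minimal, and let $u\leq d(c)$ be unstable. Its color part $c''$ is non-zero. For all $\sigma\in\Sigma$ we have
\[
\langle\rho(c''),\sigma\rangle\leq u_{E_\sigma}\leq\langle\rho(c),\sigma\rangle,
\]
so $c-c''$ is dominant. By minimality $c''=c$, and the same inequalities give $u=d(c)$. The claim now follows from Theorem \ref{thm:main}.
\end{proof}

\begin{ex}
For the wonderful compactification of a simple adjoint group, the spherical roots and the weights of the colors are its simple roots and simple coroots. The unique minimal non-zero dominant element of the coroot lattice is the coroot of the highest root. All colors have type $b$, so there is a unique minimal family, as was first shown in \cite{BF}.
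\end{ex}

\begin{ex}\label{ex:model}
Let $X$ be the wonderful compactification of $\SL_5/(\Sp_4\times\CC^*)$. This is the model wonderful variety of $\SL_5$ \cite{Luna07}; it has dimension $13$ and is not symmetric. Its spherical roots are $\alpha_i+\alpha_{i+1}$ for $i=1,2,3$. Its colors $D_1,\ldots,D_4$ have type $b$, with $\rho(D_i)=\alpha_i^\vee|_M$ and $m_{D_i}=2$. A vector $c$ is dominant if and only if
\[
c_1+c_2\geq c_3,\qquad c_2+c_3\geq c_1+c_4,\qquad c_3+c_4\geq c_2.
\]
A non-zero solution has $c_2+c_3>0$. If $c_2=0$ then $c_1,c_3>0$, and if $c_3=0$ then $c_2,c_4>0$. The minimal non-zero solutions are therefore
\[
(1,0,1,0),\qquad(0,1,0,1),\qquad(0,1,1,0).
\]
Thus $X$ has exactly three minimal families. By Proposition \ref{prop:dim}, their varieties of minimal rational tangents have dimensions $3$, $3$ and $4$.
\end{ex}

\end{document}
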